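\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\def\nat{{\mathbb N}}
\def\U{{\mathcal U}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\ep{\varepsilon}
\def\supp{\operatorname{supp}}
\begin{document}
\title{Spreading Models Close to $\ell_p$ and Asymptotic Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. Junge, Kutzarova and Odell constructed a reflexive space
which is not asymptotically symmetric (a.s.) although all its spreading models
are $4$-equivalent to the unit vector basis of $\ell_p$. For every $C>1$ we
construct a uniformly convex space whose spreading models are all
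$C$-equivalent to this basis and in which no infinite dimensional subspace is a.s.

The range of $C$ is optimal. A reflexive space whose spreading models are all
$1$-equivalent to the unit vector basis of $\ell_p$ must be a.s. This answers a
question of the same authors.

Such a space need not contain $\ell_p$. We construct a uniformly convex space
with an unconditional basis whose spreading models, and even asymptotic models,
are all $1$-equivalent to the unit vector basis of $\ell_p$, and which has no
asymptotic $\ell_p$ subspace. This solves a problem of Odell and Schlumprecht.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

In the stable spaces of Krivine and Maurey \cite{KM}, iterated limits of norms
may be taken in any order. Junge, Kutzarova and Odell \cite{JKO} studied an
isomorphic form of this property. A Banach space $X$ is
\emph{asymptotically symmetric} (a.s.) if there is $C<\infty$ such that
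\begin{equation}\label{eq:as}
\lim_{n_1\to\infty}\ldots\lim_{n_m\to\infty}\Big\|\sum_{i=1}^m x^i_{n_i}\Big\|
\le C\lim_{n_{\sigma(1)}\to\infty}\ldots\lim_{n_{\sigma(m)}\to\infty}
\Big\|\sum_{i=1}^m x^i_{n_i}\Big\|
\end{equation}
for all $m$, all permutations $\sigma$, and all bounded sequences $(x^i_n)_n$
for which both sides exist. Asking this only of weakly null sequences, or only
of normalized weakly null sequences, gives the weaker properties w.a.s.\ and
w.n.a.s.

The spreading models of an a.s.\ space are uniformly symmetric. The main theorem
of \cite{JKO} (Theorems 0.3 and 2.1 there) disproves the converse. For
$1<p<\infty$ it provides a reflexive space which is not a.s., although each
normalized basic sequence in it has a subsequence $4$-equivalent to the unit
vector basis of $\ell_p$. Theorems 2.3 and 2.4 of that paper exclude such an
example for $\ell_1$ and for $c_0$. The space is saturated with copies of
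$\ell_p$, so every subspace has a further subspace which is a.s. The following
question was left open \cite[Remarks 2.2]{JKO}.

\begin{prob}\label{prob1}
Is there such a space in which $4$ may be replaced by $1+\ep$ for every $\ep>0$?
\end{prob}

The spreading models of that space would all be isometric to $\ell_p$. This
condition is the subject of an older problem of Odell and Schlumprecht
\cite{OS2}, who proved that its analogues for $\ell_1$ and $c_0$ have positive
answers. See also the problems on asymptotic models in \cite{HO}.

\begin{prob}\label{prob2}
Let $1<p<\infty$. Suppose that $X$ has a basis and that all spreading models of
normalized block bases are $1$-equivalent to the unit vector basis of $\ell_p$.
Must $X$ contain $\ell_p$?
\end{prob}

Krause \cite{Kr} obtained a positive answer when every normalized block basis
generates a spreading model without passing to a subsequence. The closest
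negative results are isomorphic ones. Argyros and Motakis \cite{AM} built a
reflexive space whose spreading models are $8$-equivalent to the basis of
$\ell_p$ and in which no subspace has a unique asymptotic model. Argyros,
Georgiou, Manoussakis and Motakis \cite{AGMM} built a reflexive space whose
asymptotic models are uniformly equivalent to the basis of $\ell_p$ and which has
no asymptotic $\ell_p$ subspace. (A basic sequence is \emph{asymptotic $\ell_p$}
if, for all $n$, its normalized block bases of length $n$ that start far enough
out are equivalent to the basis of $\ell_p^n$, with a constant independent of
$n$.) The latter space is a.s., as are the $\ell_1$ and $c_0$ examples of
\cite{AM} and the space of Kutzarova and Motakis \cite{KuM}.

Our first theorem makes the failure of asymptotic symmetry hereditary and brings
the constant arbitrarily close to $1$. Subspaces are always closed and infinite
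dimensional.

\begin{thm}\label{thm:A}
Let $1<p<\infty$ and $C>1$. There is a uniformly convex space $X$ with a
$1$-unconditional basis such that every spreading model of a normalized basic
sequence in $X$ is $C$-equivalent to the unit vector basis of $\ell_p$, and no
subspace of $X$ is w.n.a.s. In particular no subspace of $X$ is a.s.
\end{thm}

The value $C=1$ cannot be reached, and Problem~\ref{prob1} has a negative answer.

\begin{thm}\label{thm:B}
Let $1\le p<\infty$. Suppose that every spreading model of a normalized weakly
null sequence in $X$ is $1$-equivalent to the unit vector basis of $\ell_p$.
Then $X$ is w.a.s.\ with constant $1$. If $X$ is reflexive, it is a.s.\ with
constant $3$.
\end{thm}

Problem~\ref{prob2} also has a negative answer, even for asymptotic models.

\begin{thm}\label{thm:C}
Let $1<p<\infty$. There is a uniformly convex space $X$ with a $1$-unconditional
basis such that
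$$\lim_{n_1\to\infty}\ldots\lim_{n_m\to\infty}
\Big\|\sum_{i=1}^m b_ix^i_{n_i}\Big\|=\Big(\sum_{i=1}^m|b_i|^p\Big)^{1/p}$$
for all scalars $b_i$ and all normalized weakly null sequences $(x^i_n)_n$ for
which the limit exists, and $X$ contains no asymptotic $\ell_p$ basic sequence.
In particular $X$ does not contain $\ell_p$.
\end{thm}

In \S1 we fix notation and recall Calder\'on products. Theorem~\ref{thm:B} is
proved in \S2 by a combinatorial argument on words. It is similar in spirit to
the Polymath theorem on homogeneous length functions \cite{P}, though no
subadditivity is available here. In \S3 we construct two families of equivalent
norms on $\ell_p$. They combine the solution of the distortion problem \cite{OS1}
with the coding of Maurey and Rosenthal \cite{MR} and of Gowers and Maurey
\cite{GM}. The spaces of Theorems \ref{thm:A} and \ref{thm:C} are infinite
products of these norms, and are treated in \S4.

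\section{Preliminaries}

Scalars are real. Outside \S2, $1<p<\infty$ and $1/p+1/q=1$. Products, powers and
the relation $\le$ are taken coordinatewise in $c_{00}$. We write $x\prec y$ if
the support of $x$ precedes that of $y$. A \emph{block sequence} is a sequence
supported in successive intervals. A \emph{density} is a vector $u\ge0$ in
$c_{00}$ with $\|u\|_1=1$.

Fix a free ultrafilter $\U$ on $\nat$ and abbreviate
$\lim_{n_1,\U}\ldots\lim_{n_d,\U}$ to $\lim_{\bar n}$. A statement holds for
\emph{almost all} $\bar n$ if this limit of its indicator is $1$. Finitely many
such statements then hold simultaneously for almost all $\bar n$. Any prescribed
lower bound for $n_{i+1}$ in terms of $n_1,\dots,n_i$ holds for almost all
$\bar n$.

A \emph{lattice norm} is a norm on $c_{00}$ with $\|e_i\|=1$ for all $i$ and
$\|x\|\le\|y\|$ whenever $|x|\le|y|$. Its dual norm on $c_{00}$ is $\|\cdot\|^*$.

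\begin{defin}
A lattice norm is \emph{$K$-regular} if
\begin{equation}\label{eq:reg}
\lim_{\bar n}\Big\|\sum_{i=1}^d b_ix_{n_i}\Big\|\le K\|b\|_p
\quad\text{and}\quad
\lim_{\bar n}\Big\|\sum_{i=1}^d b_if_{n_i}\Big\|^*\le K\|b\|_q
\end{equation}
for all $d$ and $b$, and all block sequences $(x_n)$ in the unit ball and $(f_n)$
in the dual unit ball. It is \emph{exact} if \eqref{eq:reg} holds with $K=1$ even
when each of the $d$ terms is drawn from a block sequence of its own.
\end{defin}

If $(x_n)$ is normalized, the second inequality applied to norming functionals
shows that the first limit is at least $K^{-1}\|b\|_p$. Likewise, for an exact
norm and any $d$ normalized block sequences, the first limit equals $\|b\|_p$.

Let $Y_j=(c_{00},\|\cdot\|_j)$ be finitely or countably many lattice norms, and
let $\theta_j>0$ have sum $1$. The \emph{product} $\prod Y_j^{\theta_j}$ has the
unit ball
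$$B=\Big\{x\in c_{00}: |x|\le\prod x_j^{\theta_j}\text{ for some }x_j\ge0
\text{ with }\|x_j\|_j\le1\Big\}.$$
This set is convex by H\"older's inequality. Its finite dimensional sections are
closed by a diagonal argument, since all coordinates of the $x_j$ are at most $1$.
So it is the ball of a lattice norm. Parts a) and b) below are forms of classical
results of Calder\'on \cite{C} and Lozanovskii \cite{Lo}.

\begin{lem}\label{lem:prod}
Let $\|\cdot\|$ be the norm of $\prod Y_j^{\theta_j}$.
\begin{itemize}
\item[a)] If $x\ge0$ and $\|x\|=1$, there are a density $u$ and $x_j,f_j\ge0$,
supported in $\supp x$, with $x=\prod x_j^{\theta_j}$, $x_jf_j=u$,
$\|x_j\|_j\le1$ and $\|f_j\|_j^*\le1$. If $Y_j=\ell_p$, then $x_j=u^{1/p}$.
\item[b)] The dual of the product is the product of the duals.
\item[c)] If each $Y_j$ is $K_j$-regular and $\sup K_j<\infty$, the product is
$\prod K_j^{\theta_j}$-regular. If each $Y_j$ is exact, so is the product.
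\item[d)] If some $Y_j$ is $\ell_p$, the completion of the product is uniformly
convex.
\end{itemize}
\end{lem}

\begin{proof}
a) Decreasing the factors, write $x=\prod x_j^{\theta_j}$ with
$\supp x_j=\supp x$. Let $x^*\ge0$ norm $x$, and put $u=xx^*$ and $f_j=u/x_j$.
If $y\ge0$ and $\|y\|_j\le1$, replacing $x_j$ by $(1-s)x_j+sy$ gives
$\sum_i u(i)\big(1-s+sy(i)/x_j(i)\big)^{\theta_j}\le1$, the sum being over
$\supp x$. Differentiation at $s=0$ gives $\langle f_j,y\rangle\le1$. The last
assertion is the case of equality in H\"older's inequality.

b) By H\"older's inequality, $\|f\|^*$ is at most the norm of $f$ in the product
of the duals. If $f\ge0$ and the latter norm is $1$, then a), applied to the
duals, gives $x\in B$ with $xf$ a density. So $\|f\|^*\ge1$.

c) Let $\|b\|_p=1$ and factor $|x_n|\le\prod_j x_{j,n}^{\theta_j}$ on
$\supp x_n$. For $n_1<\dots<n_d$,
$$\Big|\sum_i b_ix_{n_i}\Big|\le\prod_j\Big(\sum_i|b_i|x_{j,n_i}\Big)^{\theta_j}.$$
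The $j$th sum always has norm at most $d$. Given $J$ and $\ep$, for almost all
$\bar n$ it has norm at most $K_j+\ep$ for each $j\le J$. Let $\ep\to0$ and
$J\to\infty$. By b) the same proof applies to functionals, and it applies equally
to $d$ different sequences.

d) By H\"older's inequality the product is $t$-convex with constant $1$, where
$1/t=\theta_j/p+1-\theta_j<1$. By b) the dual is $t'$-convex with constant $1$
for some $t'>1$. A lattice with these two properties is uniformly convex
\cite[Theorem 1.f.1]{LT}.
\end{proof}

\section{Isometric spreading models and asymptotic symmetry}

Let $X$ satisfy the hypothesis of Theorem~\ref{thm:B}, and fix weakly null
sequences $(x^i_n)_n$, $i\le m$. A \emph{letter} is a pair $(i,\mu)$ with
$i\le m$ and $\mu>0$. For a word $W=(i_1,\mu_1)\cdots(i_\ell,\mu_\ell)$ put
$$|W|=\sum_j\mu_j,\qquad
\|W\|=\lim_{\bar n}\Big\|\sum_j\mu_j^{1/p}x^{i_j}_{n_j}\Big\|,\qquad
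\rho(W)=\frac{\|W\|}{|W|^{1/p}}.$$
We call $|W|$ the \emph{mass} of $W$. Juxtaposition and powers denote
concatenation, and $tW$ is $W$ with every $\mu_j$ multiplied by $t>0$. A
\emph{subword} is obtained by deleting any set of letters. Let
$B=\sum_i\sup_n\|x^i_n\|$. Our aim is to show that $\rho$ does not depend on the
order of the letters.

\begin{lem}\label{lem:words}
\begin{itemize}
\item[a)] $\rho((t_1W)\cdots(t_dW))=\rho(W)$.
\item[b)] If $|W|=|W'|$ and the two words have a common subword of mass at least
$(1-\eta)|W|$, then $|\rho(W)-\rho(W')|\le2B\eta^{1/p}$.
\item[c)] $\rho(PQ)=\rho(QP)=\rho(P(tQ)(tP)Q)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $y_{\bar n}=\sum_j\mu_j^{1/p}x^{i_j}_{n_j}$. The norm of
$(t_1W)\cdots(t_dW)$ is the $d$-fold iterated limit of
$\|\sum_i t_i^{1/p}y_{\bar n^i}\|$ along the ultrafilter $\U^{\otimes\ell}$.
As in the ultrafilter proof of Ramsey's theorem, choose vectors $y_r$ of the form
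$y_{\bar n}$, with all indices tending to infinity, such that $\|y_r\|\to\|W\|$
and
$$\Big\|\sum_{i=1}^d t_i^{1/p}y_{r_i}\Big\|\to\|(t_1W)\cdots(t_dW)\|
\quad\text{as }r_1\to\infty,\ r_1<\dots<r_d.$$
The sequence $(y_r)$ is weakly null. Either it is norm null or, after
normalization, a subsequence generates a spreading model. In both cases the limit
equals $(\sum t_i)^{1/p}\|W\|$.

b) By a), a word of mass $\mu$ whose letters all belong to row $i$ has norm at
most $\mu^{1/p}\sup_n\|x^i_n\|$. So deleting letters of total mass $\mu$ changes
the norm of any word by at most $B\mu^{1/p}$.

c) The words $(PQ)^n$ and $(QP)^n$ share the subword $(PQ)^{n-1}$. By a) and b),
letting $n\to\infty$, we get the first equality. The word $P(tQ)(tP)Q$ is a
cyclic rotation of $(QP)\,t(QP)$, so the second follows from the first and a).
\end{proof}

The next lemma nests small copies of a word inside one another. The unwanted
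letters have mass of order $t^2$.

\begin{lem}\label{lem:nest}
Let $W=PQ$, $t>0$ and $r\in\nat$. There is a word $\widetilde W$ with
$\rho(\widetilde W)=\rho(W)$ and $|\widetilde W|=(1+t)^r|W|$ which contains
$W(tP)^r(tQ)^r$ as a subword.
\end{lem}

\begin{proof}
We find $\widetilde W=WST$, where $S$ contains $(tP)^r$ and $T$ contains
$(tQ)^r$. For $r=0$ let $S$ and $T$ be empty. To pass from $r$ to $r+1$, apply
Lemma~\ref{lem:words}~c) at the cut between $WS$ and $T$. This multiplies the
mass by $1+t$ and produces
$$W\ \big[S\,(tT)\,(tP)\big]\ \big[(tQ)\,(tS)\,T\big].$$
The two brackets are the new $S$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $z$ be a letter and $P,Q$ words. We claim that
\begin{equation}\label{eq:swap}
\rho(zPQ)=\rho(PzQ).
\end{equation}
Assume $|zPQ|=1$, and fix $r\ge2$ and $t>0$. We construct words $W_n,W_n',Q_n$
such that
\begin{itemize}
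\item[(i)] $\rho(W_n)=\rho(zPQ)$, $\rho(W_n')=\rho(PzQ)$ and
$|W_n|=|W_n'|=(1+t)^{rn}$;
\item[(ii)] $W_n$ contains $zPQ_n$ and $W_n'$ contains $PzQ_n$.
\end{itemize}
Start with $W_0=zPQ$, $W_0'=PzQ$ and $Q_0=Q$. Given these words for $n$, apply
Lemma~\ref{lem:nest} to $W_n$, cut just after its copy of $zP$, and to $W_n'$, cut
just after its copy of $Pz$. The resulting words $W_{n+1}$ and $W_{n+1}'$
contain, respectively,
$$zPQ_n\ t\big((zP)^rQ_n^r\big)\quad\text{and}\quad
PzQ_n\ t\big((Pz)^rQ_n^r\big).$$
Both $(zP)^r$ and $(Pz)^r$ contain $P(zP)^{r-1}$. So we may take
$$Q_{n+1}=Q_n\ t\big(P(zP)^{r-1}Q_n^r\big).$$

The masses $g_n=|zPQ_n|$ satisfy $g_0=1$ and
$g_{n+1}=g_n+t(rg_n-|z|)\ge(1+rt)g_n-t$. Hence
$g_n-1/r\ge(1-1/r)(1+rt)^n$. The common subword $PQ_n$ of $W_n$ and $W_n'$
therefore carries a proportion at least
$$\frac{(1-1/r)(1+rt)^n-1}{(1+t)^{rn}}$$
of their mass. With $t=1/n$ and $n\to\infty$ this tends to $1-1/r-e^{-r}$.
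Letting $r\to\infty$, we obtain \eqref{eq:swap} from (i) and
Lemma~\ref{lem:words}~b).

By \eqref{eq:swap} and cyclic invariance, any two adjacent letters may be
interchanged. So $\|(\sigma(1),1)\cdots(\sigma(m),1)\|$ does not depend on
$\sigma$, which is \eqref{eq:as} with $C=1$ for weakly null sequences.

Finally let $X$ be reflexive and the sequences bounded. Passing to subsequences,
assume $x^i_n\to x^i$ weakly, and put $x=\sum x^i$. Let $L$ be the common value
of the iterated limits for the sequences $(x^i_n-x^i)_n$. Let $L_1,L_2$ be the
iterated limits on the left and right of \eqref{eq:as}. Weak lower semicontinuity
gives $\|x\|\le L_2$, and hence $L\le2L_2$. Thus $L_1\le\|x\|+L\le3L_2$.
\end{proof}

\section{Distortion and two renormings of $\ell_p$}

We begin with a version of the distortion theorem of Odell and Schlumprecht
\cite{OS1}. Its proof is theirs in substance. It uses their entropy argument and
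the rapidly increasing sequences of \cite{S,GM}. We give it in full because we
need the additional norm control in b).

\begin{lem}\label{lem:types}
There are sets $D_1,D_2,\dots$ of densities and numbers $\delta_k\downarrow0$
with the following properties.
\begin{itemize}
\item[a)] If $v\in D_k$, $v'\in D_{k'}$ and $k<k'$, then
$\|\min(v,v')\|_1\le\delta_k$.
\item[b)] Let $R$ be a $K$-regular lattice norm. Let $(r_n)$, $(r_n^*)$ be
nonnegative block sequences in its unit ball and dual unit ball, such that
$\supp r_n=\supp r_n^*$ and $u_n=r_nr_n^*$ is a density. Then for every $k$ there
is a density $t=(t_n)$ with
$$\sum t_nu_n\in D_k,\qquad\Big\|\sum t_n^{1/p}r_n\Big\|_R\le4K^2,\qquad
\Big\|\sum t_n^{1/q}r_n^*\Big\|_R^*\le4K^2.$$
\end{itemize}
\end{lem}

\begin{proof}
Put $\omega_k=2^{k^2}$, $l_0=2$ and $l_k=(\omega_kl_{k-1})^{k^2+1}$. In this
proof $\|\cdot\|$ is the mixed Tsirelson norm given by
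$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{k\ge1}\omega_k^{-1}\|x\|_{[l_k]}\Big\},
\qquad \|x\|_{[l]}=\sup\sum_{i=1}^l\|E_ix\|,$$
where $E_1<\dots<E_l$ are intervals. Call a density $w$ \emph{$k$-flat} if there
are $x,f\ge0$, supported in $\supp w$, with
\begin{equation}\label{eq:flat}
\|x\|\le1,\quad\|x\|_{[l_k]}\le2,\quad\|f\|^*\le1,\quad
\|\sqrt w-\sqrt{xf}\|_2\le1/l_k.
\end{equation}

\smallskip\noindent{\bf Step 1.} For each $k$ there is $L$ such that, among any
densities $u_1\prec\dots\prec u_L$, some subfamily has a $k$-flat average.

For a density $w$ let $H(w)=\max\{\langle w,\log x\rangle:x\ge0,\ \|x\|\le1\}$.
If $\bar x$ is a maximizer supported on $\supp w$, differentiation as in
Lemma~\ref{lem:prod} shows that $\|w/\bar x\|^*\le1$. If $w$ is the average of
densities $w_1\prec\dots\prec w_s$, put
$$\Delta=H(w)+\log s-\frac1s\sum H(w_i).$$
When $s\le l_h$ we have $\Delta\le\log\omega_h$. Indeed, the restrictions of
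$\bar x$ to the supports of the $w_i$ have norms $c_i$ with
$\sum c_i\le\omega_h$, and $H(w)\le\frac1s\sum(H(w_i)+\log c_i)$.

Let $\lambda=l_k$. Since $\log\omega_h=o(\log l_h)$, there are $d,h$ with
$\lambda^2\log\omega_h\le d$ and $L=\lambda^d\le l_h$. Group the $u_i$ into a
$\lambda$-ary tree of consecutive averages. The value of $\Delta$ for the root
over the leaves is the sum, over the $d$ levels, of the mean value of $\Delta$
for a node over its children. So some node $w=\frac1\lambda\sum w_i$ has
$\Delta\le\lambda^{-2}$.

Let $\bar x$ and $\bar x_i$ be the maximizers for $w$ and $w_i$, and put
$x=\frac1\lambda\sum\bar x_i$ and $f=w/\bar x$. Any $\lambda$ successive
intervals have at most $2\lambda$ incidences with the $\bar x_i$, so
$\|x\|_{[\lambda]}\le2$. Also $\langle w,\log(x/\bar x)\rangle=-\Delta$, so
Jensen's inequality gives $\langle\sqrt w,\sqrt{xf}\rangle\ge e^{-\Delta/2}$.
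As $\langle f,x\rangle\le1$, we get
$\|\sqrt w-\sqrt{xf}\|_2^2\le2-2e^{-\Delta/2}\le\lambda^{-2}$.

\smallskip\noindent{\bf Step 2.} Let $D_k$ consist of the averages of densities
$w_1\prec\dots\prec w_{l_k}$, where $w_i$ is $k_i$-flat,
$k\le k_1<k_2<\cdots$, and $\omega_{k_{i+1}}\ge\max\supp w_i$. We prove b).

Fix $h$ and take $L$ from Step 1 for $h$. For almost all $(n_1,\dots,n_L)$ and
every nonempty $A\subseteq\{n_1,\dots,n_L\}$, both $|A|^{-1/p}\sum_Ar_n$ and
$|A|^{-1/q}\sum_Ar_n^*$ have norm at most $2K$. So there are sets
$A_1<A_2<\cdots$ with these two bounds such that $|A_h|^{-1}\sum_{A_h}u_n$ is
$h$-flat. Apply regularity to the two resulting block sequences. For almost all
$(k_1,\dots,k_{l_k})$, the average $t$ of the uniform densities on
$A_{k_1},\dots,A_{k_{l_k}}$ satisfies b).

\smallskip\noindent{\bf Step 3.} We prove a). Let $v\in D_k$ be as in Step 2, let
$x_i,f_i$ satisfy \eqref{eq:flat} for $w_i$, and write $x_I=\sum_{i\in I}x_i$ for
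an interval $I$ of indices. For every $h$,
\begin{equation}\label{eq:ris}
\omega_h^{-1}\|x_I\|_{[l_h]}\le2+2|I|/\omega_h.
\end{equation}
Indeed, let $i_0$ be the last index with $k_{i_0}<h$, if there is one. The terms
before $x_{i_0}$ have total $\ell_1$-norm at most $\omega_h$, so they contribute
at most $1$. The term $x_{i_0}$ contributes at most $1$. Every remaining term
contributes at most $2/\omega_h$.

An interval of $\nat$ cuts at most two of the $x_i$. Hence
$\|x_I\|_{[l_h]}\le\sum_{j\le l_h}(\|x_{I_j}\|+2)$ for some disjoint subintervals
$I_j$ of $I$. Use this for $h<k$ and \eqref{eq:ris} for $h\ge k$. Induction on
$d\ge0$ gives
$$\|x_I\|\le(2^{-d}+2/\omega_k)|I|+2l_{k-1}^d.$$
Put $x=\frac{\omega_k}{l_k}\sum x_i$ and $f=\frac1{\omega_k}\sum f_i$. Taking
$d=k^2$ we get $\|x\|\le5$. Also $\|\sqrt v-\sqrt{xf}\|_2\le1/l_k$, and
$\langle f,y\rangle\le\omega_k^{-1}\|y\|_{[l_k]}\le\|y\|$ for all $y$.

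Let $x',f'$ correspond in the same way to $v'\in D_{k'}$, where $k'>k$. Then
$\langle f,x'\rangle\le5$, and \eqref{eq:ris} gives
$\langle f',x\rangle\le2\omega_k/l_k+2\omega_k/\omega_{k+1}$. By the
Cauchy--Schwarz inequality,
$$\|\min(v,v')\|_1\le\langle\sqrt v,\sqrt{v'}\rangle
\le\sqrt{\langle f,x'\rangle\langle f',x\rangle}+2/l_k.$$
The right side tends to $0$ as $k\to\infty$, uniformly in $k'$, $v$ and $v'$.
\end{proof}

We next introduce the coding. Fix integers $m$ and $N$. With
$\kappa=\min(1/p,1/q)$ we have
$v^{1/p}v'^{1/q}\le\min(v,v')^\kappa\max(v,v')^{1-\kappa}$. So by
Lemma~\ref{lem:types}~a) and H\"older's inequality there is $k_0$ such that
\begin{equation}\label{eq:orth}
\langle v^{1/p},v'^{1/q}\rangle\le N^{-2}\quad\text{if }v\in D_k,\ v'\in D_{k'},
\ k\ne k',\ k,k'\ge k_0.
\end{equation}
Let $\tilde v$ be $v$ with each nonzero coordinate rounded up to an integer power
of $2$. Consider the tuples $(i;\tilde v_1,\dots,\tilde v_s)$ with $1\le i\le m$,
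$0\le s<N$ and densities $v_1\prec\dots\prec v_s$. They form a countable set. Fix
an injection $\phi$ of this set into $\{k:k\ge k_0\}$.

A \emph{special sequence of color $i$} is a sequence $v_1\prec\dots\prec v_N$
with $v_s\in D_{\phi(i;\tilde v_1,\dots,\tilde v_{s-1})}$ for every $s$. We call
this index the \emph{code} of $v_s$. It determines $i$, $s$ and
$\tilde v_1,\dots,\tilde v_{s-1}$.

Vectors $x\prec y$ are \emph{$\ep$-linked} if, for some special sequence and some
$s<s'$,
$$\langle|x|,v_s^{1/q}\rangle>\ep\quad\text{and}\quad
\langle|y|,v_{s'}^{1/q}\rangle>\ep.$$
For functionals we use this definition, and the next lemma, with $p$ and $q$
interchanged.

\begin{lem}\label{lem:link}
Let $M,\ep>0$.
\begin{itemize}
\item[a)] There is a map $h$ from $\{y\in c_{00}:\|y\|_p\le M\}$ into a bounded
set of nonnegative vectors of $\ell_q$ such that $\langle|x|,h(y)\rangle\ge1$
whenever $x\prec y$ are $\ep$-linked. Consequently, given $d$ block sequences
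$(y^j_n)_n$ bounded in $\ell_p$, for almost all $\bar n$ no two of the
$y^j_{n_j}$ are $\ep$-linked.
\item[b)] Suppose that no two of the nonnegative vectors
$y^1\prec\dots\prec y^d$ are $\ep$-linked, and let $(v_s)$ be special. There is a
set $F$, equal to some $\supp y^j$ or to some $\supp v_s$, with
$\langle1_{F^c}\sum_sv_s^{1/q},\sum_jy^j\rangle\le Nd\ep$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $T(y)$ be the set of $k$ with $\langle|y|,v^{1/q}\rangle>\ep$ for some
$v\in D_k$. Fix $L>(2M/\ep)^p$ and $k_1$ with $M(L\delta_{k_1})^{1/q}\le\ep/2$.
Suppose that $T(y)$ has $L$ elements which are at least $k_1$, with witnesses
$v_1,\dots,v_L$. Let $A_s$ be the set on which $v_s$ is strictly larger than all
the other witnesses. These sets are disjoint and
$\|v_s1_{A_s^c}\|_1\le L\delta_{k_1}$. So $\|y1_{A_s}\|_p\ge\ep/2$ for every $s$,
contrary to $\|y\|_p\le M$. Thus $|T(y)|\le k_1+L$.

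Put $h_k=\tilde v_1^{1/q}+\dots+\tilde v_s^{1/q}$ if
$k=\phi(i;\tilde v_1,\dots,\tilde v_s)$, and $h_k=0$ if $k$ is not in the range
of $\phi$. Then $\|h_k\|_q\le(2N)^{1/q}$, and $h(y)=\ep^{-1}\sum_{k\in T(y)}h_k$
is as required. For the last assertion let $h^j$ be the weak limit of $h(y^j_n)$
along $\U$. If $i<j$, then
$$\lim_{\bar n}\langle|y^i_{n_i}|,h(y^j_{n_j})\rangle
=\lim_{n,\U}\langle|y^i_n|,h^j\rangle=0.$$

b) Consider the pairs $(s,j)$ with $\langle v_s^{1/q},y^j\rangle>\ep$. Both
sequences are successive, so two such pairs which differ in both entries would
give a link. Hence all of them have the same $j$, or all have the same $s$.
Choose $F$ accordingly.
\end{proof}

Both renormings follow one scheme. It makes the functionals in a set $\G$ bounded
while forcing the vectors in a set $\Z$ to be bounded too. Let $M\ge1$, and let
$\G,\Z$ be sets of nonnegative vectors in $c_{00}$ with
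$$\|G\|_q\le M,\quad\|G\|_\infty\le1\quad(G\in\G),\qquad\|z\|_p\le1\quad(z\in\Z).$$
Put $|g|_\Z=\sup_{z\in\Z}\langle g,z\rangle$ for $g\ge0$. A \emph{chain} $\gamma$
is a finite, possibly empty, sequence of nonzero \emph{terms}
$g_1\prec g_2\prec\cdots$ together with numbers $\tau_\alpha$, where
$0\le g_\alpha\le\tau_\alpha G_\alpha$ for some $G_\alpha\in\G$. Its \emph{cost}
is
\begin{equation}\label{eq:cost}
c(\gamma)=\max_{\mathcal P}\Big(\sum_{A\in\mathcal P}
\Big|\sum_{\alpha\in A}g_\alpha\Big|_\Z^q
+\sum_{\alpha\notin\bigcup\mathcal P}\tau_\alpha^q\Big),
\end{equation}
where $\mathcal P$ runs over the families of disjoint intervals of indices,
including the empty family. The cost is $q$-homogeneous, and it does not increase
when terms are decreased or deleted. It is also superadditive: the costs of
subchains on disjoint intervals of indices add up to at most $c(\gamma)$.

Let $\K$ be the set of all $f=f_0+\sum g_\alpha$, where $(g_\alpha)$ is a chain
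$\gamma$, the vector $f_0\ge0$ in $c_{00}$ is disjoint from its terms, and
$\|f_0\|_q^q+c(\gamma)\le1$. Define
$$\|x\|=\|x\|_{\G,\Z}=\sup_{f\in\K}\langle f,|x|\rangle.$$
This is a lattice norm, and directly from the definitions
\begin{equation}\label{eq:basic}
\|x\|_p\le\|x\|\le M\|x\|_p,\qquad\|z\|\le2,\qquad\|G\|^*\le\max\{1,|G|_\Z\}
\end{equation}
for $x\in c_{00}$, $z\in\Z$ and $G\in\G$.

Given $f\in\K$ and nonnegative $y^1\prec\dots\prec y^d$, call a term
\emph{crossing} if it meets the supports of at least two $y^j$. There are fewer
than $d$ crossing terms, and each $y^j$ meets at most two of them.

\begin{lem}\label{lem:upper}
Obtain $f'$ from $f$ by restricting each crossing term $g_\alpha$ either to the
support of one $y^j$, or to a set (possibly empty) on which its $\ell_q$-norm is
at most $\tau_\alpha$. Then
$\langle f',\sum y^j\rangle\le(\sum\|y^j\|^p)^{1/p}$.
\end{lem}

\begin{proof}
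Restrict everything to $\bigcup\supp y^j$, and move the restricted terms of the
second kind into $f_0$. The part of $f'$ on $\supp y^j$ then consists of a part
$f_0^j$ of the new $f_0$ and a chain $\gamma^j$. The chains $\gamma^j$ and the
moved terms occupy disjoint intervals of indices, since a crossing term cannot
lie between two terms that meet the same $y^j$. By superadditivity the numbers
$\lambda_j=(\|f_0^j\|_q^q+c(\gamma^j))^{1/q}$ satisfy $\sum\lambda_j^q\le1$.
Finally $\langle f',y^j\rangle\le\lambda_j\|y^j\|$, and H\"older's inequality
applies.
\end{proof}

\begin{lem}\label{lem:dual}
Let $K\ge1$. Suppose that
\begin{equation}\label{eq:split}
\Big|\sum_{j=1}^dg^j\Big|_\Z\le
K\Big(\sum_{j=1}^d\max\{|g^j|_\Z,\ \|g^j\|_q/M\}^q\Big)^{1/q}+mNd\ep
\end{equation}
whenever no two of the nonnegative functionals $g^1\prec\dots\prec g^d$ are
$\ep$-linked. Then $\lim_{\bar n}\|\sum b_jf^j_{n_j}\|^*\le K\|b\|_q$ for any $d$
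block sequences $(f^j_n)_n$ in the dual unit ball.
\end{lem}

\begin{proof}
Let $b\ge0$ and $\|b\|_q=1$. First let $f^1\prec\dots\prec f^d$ belong to $\K$,
with chains $\gamma^j$, and assume that no two are $\ep$-linked. Let $\gamma$ be
the concatenation of the chains $b_j\gamma^j$. In a family $\mathcal P$ as in
\eqref{eq:cost}, fewer than $d$ intervals meet more than one of these chains. Let
$A$ be such an interval, $\gamma^j_A$ the part of $\gamma^j$ in $A$, and $g^j$ the
sum of the terms of $b_j\gamma^j_A$. The $j$th summand on the right of
\eqref{eq:split} is at most $b_j^qc(\gamma^j_A)$. By superadditivity,
$$c(\gamma)\le K^q\sum_jb_j^qc(\gamma^j)+o(1),
\quad\text{and so}\quad\Big\|\sum b_jf^j\Big\|^*\le K+o(1).$$
Here $o(1)\to0$ as $\ep\to0$, uniformly in the $f^j$.

In general we may assume $f^j_n\ge0$ and $\|f^j_n\|^*<1$. By the bipolar theorem
in finite dimensions, $f^j_n\le\mathbb E\psi^j_n$ for a finitely valued random
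element $\psi^j_n$ of $\K$ supported in $\supp f^j_n$. Take these independent,
and let $h$ be given by Lemma~\ref{lem:link}~a). For $i<j$, the probability that
$\psi^i_{n_i}\prec\psi^j_{n_j}$ are $\ep$-linked is at most
$\langle\mathbb E\psi^i_{n_i},\mathbb Eh(\psi^j_{n_j})\rangle$. This has iterated
limit $0$, exactly as in that lemma. When a link occurs we use the bound
$\|\sum b_j\psi^j_{n_j}\|^*\le d$, and otherwise the first paragraph. Take
expectations, pass to the limit, and let $\ep\to0$.
\end{proof}

\begin{prop}\label{prop:exact}
Let $\nu\in\nat$ and $M=\nu^{1/q}$. Let $m=1$, and let $N\ge(2\nu)^p$ be a
multiple of $\nu$. There is an exact lattice norm with
$\|\cdot\|_p\le\|\cdot\|\le M\|\cdot\|_p$ such that, for every special sequence
$(v_s)$ and every $S\subseteq\{1,\dots,N\}$ with $|S|=\nu$,
$$\Big\|\Big(\frac1\nu\sum_{s\in S}v_s\Big)^{1/q}\Big\|^*\le\frac1M
\quad\text{and}\quad
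\Big\|\Big(\frac1N\sum_{s=1}^Nv_s\Big)^{1/p}\Big\|\le2.$$
\end{prop}

\begin{proof}
Let $\G$ consist of all $\sum_{s\in S}v_s^{1/q}$ and $\Z$ of all
$N^{-1/p}\sum_{s\le N}v_s^{1/p}$, with $(v_s)$ special and $|S|=\nu$. The codes
within a special sequence are distinct. So \eqref{eq:orth} gives
$\langle G,z\rangle\le N^{-1/p}(\nu+\nu N\cdot N^{-2})\le1$ for $G\in\G$ and
$z\in\Z$. The displayed inequalities now follow from \eqref{eq:basic}.

Let $y^1\prec\dots\prec y^d$ be nonnegative with no two $\ep$-linked, and let
$f\in\K$. Restrict each crossing term to the set $F$ which
Lemma~\ref{lem:link}~b) gives for its special sequence. This changes
$\langle f,\sum y^j\rangle$ by at most $Nd^2\ep$. The restrictions are of the two
kinds allowed in Lemma~\ref{lem:upper}. Hence
$\|\sum y^j\|\le(\sum\|y^j\|^p)^{1/p}+Nd^2\ep$. With Lemma~\ref{lem:link}~a), this
is the upper estimate for vectors.

For $g=\sum g^j$ as in \eqref{eq:split} and $z\in\Z$, Lemma~\ref{lem:link}~b)
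gives
$$\langle g,z\rangle\le\max\Big\{\max_j|g^j|_\Z,\ N^{-1/p}\|g\|_q\Big\}+Nd\ep.$$
Since $N^{-1/p}\le1/M$, condition \eqref{eq:split} holds with $K=1$, and
Lemma~\ref{lem:dual} applies.
\end{proof}

For the second renorming, call the average $\frac1N\sum v_s$ of a special
sequence of color $i$ an \emph{$i$-block}. The $i$-blocks take the place of the
$i$th row of the array in \cite[Theorem 2.1]{JKO}, and we borrow the use of
weights $(a_i)$ from that proof. Put $p_0=\min(p,q)$ and $p_1=\max(p,q)$.

\begin{prop}\label{prop:asym}
For every $m$ there are $M$, $N$ and an $11$-regular lattice norm with
$\|\cdot\|_p\le\|\cdot\|\le M\|\cdot\|_p$ which has the following properties. Let
$I\subseteq\{1,\dots,m\}$, and let $w_i$ be an $i$-block for each $i\in I$.
\begin{itemize}
\item[a)] If $w_i\prec w_{i'}$ whenever $i<i'$, then
$\|\sum_{i\in I}b_iw_i^{1/q}\|^*\le4\|b\|_{p_0}/M$ for all $b$.
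\item[b)] If $w_{i'}\prec w_i$ whenever $i<i'$, then
$\|\sum_{i\in I}w_i^{1/p}\|\le2M$.
\end{itemize}
\end{prop}

\begin{proof}
By compactness there is a finite set $\A$ of strictly positive vectors in the
unit ball of $\ell_{p_0}^m$ such that every $b$ in this ball satisfies $|b|\le2a$
for some $a\in\A$. Let $M=\max\{1/a_i:a\in\A,\ i\le m\}$, and take
$N\ge(m^2M)^{p_1}$. For $a\in\A$ put
\begin{align*}
\G_a&=\Big\{M\sum_{i\in I}a_iw_i^{1/q}:(w_i)_{i\in I}\text{ as in a)}\Big\},\\
\Z_a&=\Big\{\sum_{i\in I}\frac{b_i}{Ma_i}w_i^{1/p}:
(w_i)_{i\in I}\text{ as in b)},\ b\ge0,\ \|b\|_p\le1\Big\}.
\end{align*}
These sets satisfy the requirements of the scheme. Let $\|\cdot\|_a$ be the
associated norm and $\|\cdot\|=\max_{a\in\A}\|\cdot\|_a$.

Let $G\in\G_a$ and $z\in\Z_a$. Their colors occur in opposite orders, so there is
at most one $i$ for which their $i$-blocks meet. That color contributes at most
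$1$ to $\langle G,z\rangle$. By \eqref{eq:orth}, each pair of different colors
contributes at most $M/N$. So $\langle G,z\rangle\le2$, whence $\|G\|_a^*\le2$.
This proves a). Taking $b=a$ in the definition of $\Z_a$ proves b).

We turn to the upper estimate for vectors. Let $y^1\prec\dots\prec y^d$ be
nonnegative with no two $\ep$-linked, and let $f$ lie in the norming set of
$\|\cdot\|_a$. By Lemma~\ref{lem:upper}, $f$ without its crossing terms
contributes at most $(\sum\|y^j\|^p)^{1/p}$. Consider a crossing term
$g_\alpha\le\tau_\alpha G$, where $G=M\sum_Ia_iw_i^{1/q}$. Let $J_\alpha$ be the
set of $j$ for which $y^j$ meets it, and put $y=\sum_{J_\alpha}y^j$. By
Lemma~\ref{lem:link}~b), for each $i$ there is $j(i)\in J_\alpha$ with
$$\langle w_i^{1/q},y\rangle\le\langle w_i^{1/q},y^{j(i)}\rangle
+N^{-1/q}\|y\|_p+Nd\ep.$$
Let $I_j=\{i:j(i)=j\}$. By a) and H\"older's inequality, and since $p_1\ge p$,
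\begin{align*}
\langle G,y\rangle
&\le4\sum_{j\in J_\alpha}\|a1_{I_j}\|_{p_0}\|y^j\|+\|y\|_p+MmNd\ep\\
&\le5\Big(\sum_{j\in J_\alpha}\|y^j\|^p\Big)^{1/p}+MmNd\ep.
\end{align*}
Now $\sum\tau_\alpha^q\le1$ and each $j$ lies in at most two sets $J_\alpha$.
Therefore $\|\sum y^j\|\le11(\sum\|y^j\|^p)^{1/p}+MmNd^2\ep$.
Lemma~\ref{lem:link}~a) gives the first half of \eqref{eq:reg}.

For the second half let $g=\sum g^j$ be as in \eqref{eq:split} and let
$z\in\Z_a$. Use Lemma~\ref{lem:link}~b) in the same way to split the colors of
$z$ into sets $I_j$. This gives
$$\langle g,z\rangle\le\sum_j\|b1_{I_j}\|_p|g^j|_{\Z_a}+mN^{-1/p}\|g\|_q+mNd\ep.$$
So \eqref{eq:split} holds for $\Z_a$ with $K=2$. Let $(f_n)$ be a block sequence
in the dual unit ball of $\|\cdot\|$. Write
$f_n=\sum_{a\in\A}\lambda_{a,n}f_{a,n}$ as a convex combination, with
$\|f_{a,n}\|_a^*\le1$ and $\supp f_{a,n}\subseteq\supp f_n$. Put
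$\lambda_a=\lim_{n,\U}\lambda_{a,n}$. By Lemma~\ref{lem:dual},
$$\lim_{\bar n}\Big\|\sum_jb_jf_{n_j}\Big\|^*
\le\sum_a\lambda_a\lim_{\bar n}\Big\|\sum_jb_jf_{a,n_j}\Big\|_a^*\le2\|b\|_q.
\qedhere$$
\end{proof}

\section{Hereditary examples}

Let $Y_0=\ell_p$. For $j\ge1$ let $Y_j$ be a $K$-regular lattice norm with
$\|\cdot\|_p\le\|\cdot\|_j\le M_j\|\cdot\|_p$, and let $L_j\in\nat$. Let $X$ be
the completion of $\prod_{j\ge0}Y_j^{\theta_j}$, and put
$$\Gamma_j=4K^2\prod_{1\le i<j}M_i^{\theta_i}\prod_{i>j}L_j^{\theta_i}.$$
The next lemma shows that the $j$th factor can be detected in every block
subspace, up to the constant $\Gamma_j$.

\begin{lem}\label{lem:transfer}
Let $Z$ be the span of a nonnegative block basis and let $j\ge1$. There is a set
of pairs $(y,v)$, with $y\in Z$ and $v$ a density with the same support, such that
the following hold.
\begin{itemize}
\item[a)] For each $k$ there are pairs with $v\in D_k$ and $\min\supp v$
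arbitrarily large.
\item[b)] If $(y_s,v_s)_{s\le l}$ are disjointly supported pairs, $l\le L_j$,
$y=l^{-1/p}\sum y_s$ and $v=l^{-1}\sum v_s$, then
$$\Gamma_j^{-1}\big(\|v^{1/q}\|_j^*\big)^{-\theta_j}\le\|y\|_X
\le\Gamma_j\|v^{1/p}\|_j^{\theta_j}.$$
\end{itemize}
\end{lem}

\begin{proof}
Put $\theta=\theta_j$ and $R=\prod_{i\ne j}Y_i^{\theta_i/(1-\theta)}$. Then $R$ is
$K$-regular and the norm of $X$ is that of $Y_j^\theta R^{1-\theta}$. Take all
pairs $(y,v)$ for which there are $r,r^*\ge0$, with the same support as $v$, such
that
\begin{equation}\label{eq:pair}
y=(v^{1/p})^\theta r^{1-\theta},\qquad v=rr^*,
\end{equation}
and $\|r\|_R,\|r^*\|_R^*\le4K^2$.

Normalize the basis $(x_n)$ of $Z$ in the auxiliary product
$\ell_p^\theta R^{1-\theta}$. By Lemma~\ref{lem:prod}~a),
$x_n=(u_n^{1/p})^\theta r_n^{1-\theta}$ and $u_n=r_nr_n^*$, with $u_n$ a density
and $\|r_n\|_R,\|r_n^*\|_R^*\le1$. Apply Lemma~\ref{lem:types}~b) to a tail of
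these sequences. Then $(\sum t_n^{1/p}x_n,\sum t_nu_n)$ is a pair as required
in a).

In b), \eqref{eq:pair} holds with $r=l^{-1/p}\sum r_s$ and
$r^*=l^{-1/q}\sum r_s^*$. Factor each $r_s/4K^2$ according to the definition of
$R$. For disjoint vectors $x_{i,s}$, $s\le l$, in the unit ball of $Y_i$ we have
$\|l^{-1/p}\sum_sx_{i,s}\|_i\le\min\{M_i,L_j\}$, where $M_0=1$. Hence
$\|r\|_R^{1-\theta}\le\Gamma_j$. In the same way, by Lemma~\ref{lem:prod}~b),
$(\|r^*\|_R^*)^{1-\theta}\le\Gamma_j$. The upper estimate now follows from
\eqref{eq:pair}. For the lower one, the functional
$f=(v^{1/q})^\theta(r^*)^{1-\theta}$ satisfies $\langle f,y\rangle=1$ and
$\|f\|_X^*\le\Gamma_j(\|v^{1/q}\|_j^*)^\theta$.
\end{proof}

In both constructions each $Y_j$ comes with a number $A_j$ which we can make as
large as we please, and $M_j$, $L_j$ depend on this choice. Given $0<\eta<1$, we
proceed inductively. First choose $0<\theta_j\le2^{-j}\eta$ with
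$\theta_j\log L_i\le2^{-j}$ for all $1\le i<j$. Then choose $Y_j$ with
$A_j^{\theta_j}\ge j\prod_{1\le i<j}M_i^{4\theta_i}$. Finally put
$\theta_0=1-\sum_{j\ge1}\theta_j$. Then
$\Gamma_j\le4eK^2\prod_{1\le i<j}M_i^{\theta_i}$, and so
\begin{equation}\label{eq:gain}
A_j^{\theta_j}/\Gamma_j^4\to\infty.
\end{equation}

By Lemma~\ref{lem:prod}, $X$ is uniformly convex and $K^\eta$-regular. Normalized
basic sequences in $X$ are thus weakly null, and each normalized weakly null
sequence has a subsequence which is a summable perturbation of a normalized block
basis. Every subspace contains such a sequence. It therefore suffices to verify
our assertions for block bases, and by $1$-unconditionality for nonnegative ones.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $\eta$ with $11^{2\eta}\le C$. Let $Y_j$ be the norm of
Proposition~\ref{prop:asym} with parameters $m_j,M_j,N_j$, and put
$A_j=m_j^{1/p_1}$ and $L_j=m_jN_j$. Since $X$ is $11^\eta$-regular, its spreading
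models are $C$-equivalent to the unit vector basis of $\ell_p$.

Let $Z$ be as in Lemma~\ref{lem:transfer}. Fix $j$ and drop it from the notation.
By Lemma~\ref{lem:transfer}~a) we can choose, one term at a time, pairs
$(y_s,v_s)_{s\le N}$ such that $(v_s)$ is special, has any given color, and starts
as far out as we like. For each color $i$ we thus get a block sequence
$(y^i_n)_n$ in $Z$ whose terms are the corresponding sums $N^{-1/p}\sum y_s$.
Lemma~\ref{lem:transfer}~b) and Proposition~\ref{prop:asym} give
$$\frac{M^\theta}{4\Gamma}\le\|y^i_n\|\le2\Gamma M^\theta,$$
and also
\begin{align*}
\Big\|m^{-1/p}\sum_{i=1}^my^i_{n_i}\Big\|
&\ge\frac1{4\Gamma}\big(Mm^{1/q-1/p_0}\big)^\theta
&&\text{if }y^1_{n_1}\prec\dots\prec y^m_{n_m},\\
\Big\|m^{-1/p}\sum_{i=1}^my^i_{n_i}\Big\|
&\le2\Gamma\big(Mm^{-1/p}\big)^\theta
&&\text{if }y^m_{n_m}\prec\dots\prec y^1_{n_1}.
\end{align*}
The ratio of the last two bounds is $A^\theta/8\Gamma^2$, because
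$1/p+1/q-1/p_0=1/p_1$. Normalizing the $y^i_n$ changes this ratio by a factor of
at most $8\Gamma^2$. Pass to subsequences for which the iterated limits exist.
Then \eqref{eq:as}, for these normalized weakly null sequences and the reversing
permutation, requires a constant of at least $A_j^{\theta_j}/64\Gamma_j^4$. By
\eqref{eq:gain}, the closure of $Z$ is not w.n.a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Y_j$ be the norm of Proposition~\ref{prop:exact} with parameters
$\nu_j,M_j,N_j$, and put $A_j=M_j$, $L_j=N_j$ and $\eta=1/2$. By
Lemma~\ref{lem:prod}~c), $X$ is exact. This is the assertion about iterated
limits.

Let $Z$ be as in Lemma~\ref{lem:transfer}. Again fix $j$ and drop it from the
notation. Choose pairs $(y_s,v_s)_{s\le N}$ with $(v_s)$ special. Divide
$\{1,\dots,N\}$ into $d=N/\nu$ consecutive intervals $S_i$ of length $\nu$, and
put $z_i=\nu^{-1/p}\sum_{s\in S_i}y_s$. By Lemma~\ref{lem:transfer}~b) and
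Proposition~\ref{prop:exact},
$$\|z_i\|\ge A^\theta/\Gamma\quad(i\le d)\qquad\text{and}\qquad
\Big\|\sum_{i=1}^dz_i\Big\|\le2\Gamma d^{1/p}.$$
Thus $z_1\prec\dots\prec z_d$ are vectors of $Z$ with
$$\Big(\sum_{i=1}^d\|z_i\|^p\Big)^{1/p}\ge
\frac{A_j^{\theta_j}}{2\Gamma_j^2}\Big\|\sum_{i=1}^dz_i\Big\|.$$
Their number depends only on $j$, and they can be taken arbitrarily far out. By
\eqref{eq:gain}, the basis of $Z$ is not asymptotic $\ell_p$.
\end{proof}

\begin{remark}
The original form of \cite[Theorem 2.1]{JKO}, with subsequences in place of
spreading models, also holds with $4$ replaced by any fixed $C>1$. By
Theorem~\ref{thm:B} this is best possible.

The space of \cite{JKO} is the $\ell_p$-sum of spaces $X_k$, whose norms are
suprema of seminorms $|\cdot|_a$ over a finite dimensional ball of weights. It is
shown there that block sequences in $X_k$ have subsequences with an upper
$\ell_p$ estimate of constant $3$. It is also shown that each $|\cdot|_a$ has a
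lower $\ell_p$ estimate of constant $1$ on well separated blocks. Finitely many
strictly positive weights determine the norm within a factor of $2$. Decompose
functionals as at the end of the proof of Proposition~\ref{prop:asym}, and pass
to a subsequence on which the convex coefficients converge summably fast. This
gives an upper $\ell_q$ estimate of constant $3$ for a subsequence of any block
sequence in the dual ball.

The factorization in the proof of Lemma~\ref{lem:prod}~c) now shows that
normalized block sequences in $\ell_p^{1-\theta}X_k^\theta$ have subsequences
$9^\theta$-equivalent to the basis of $\ell_p$. The ratio $k^{1/r}$ of iterated
limits found in \cite{JKO} becomes at least $k^{\theta/r}$. If $9^\theta<C$, the
$\ell_p$-sum of these products is the required space, by the same gliding hump
argument as in \cite{JKO}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:A} shows that $C$-symmetric spreading models, for any given
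$C>1$, do not force an a.s.\ subspace. Theorem~\ref{thm:B} treats $C=1$ only when
the spreading models are those of $\ell_p$. We have not decided whether a
reflexive space all of whose spreading models are $1$-symmetric must be a.s.
\end{remark}

\end{document}
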